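\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\titleformat{\subsubsection}[runin]{\itshape}{\thesubsubsection}{5pt}{}[\ --]
\renewcommand{\thesubsubsection}{(\alph{subsubsection})}

\newcommand{\SK}{\mathrm{SK}}
\newcommand{\SKb}{\mathbf{SK}}
\newcommand{\Trp}{\mathrm{Trp}}
\newcommand{\rBI}{\rho_{\mathrm{BI}}}
\newcommand{\rR}{\rho_{\mathrm{Rost}}}
\newcommand{\rS}{\rho_{\mathrm{S06}}}
\newcommand{\rSg}{\tilde{\rho}_{\mathrm{S06}}}
\newcommand{\gr}[1]{\overline{I^3W_q(#1)}}
\newcommand{\pform}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bil}{\mathfrak{b}}

\title{Comparing invariants of $\SKb_1$ through their kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

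\begin{document}
\maketitle

\begin{abstract}
For a biquaternion algebra in characteristic 2, Wouters proved that his generalisation of Suslin's invariant of $\SKb_1$ agrees with the invariant of Knus-Merkurjev-Rost-Tignol. We give a short proof of this theorem. Since the second invariant is injective and takes Pfister forms as values, no other injective invariant has the same target. It then remains to check that the first invariant is injective, which takes a few lines.
\end{abstract}

\section{Introduction}

Let $A$ be a central simple algebra over a field $k$. Its \textit{reduced Whitehead group} $\SK_1(A)$ is the kernel of the reduced norm $K_1(A)\to k^\times$. This group vanishes in square-free index by a theorem of Wang \cite{wang}, but not in general, as Platonov discovered \cite{platonov}. Suslin proposed to detect its elements in Galois cohomology of degree 4 \cite{suslin91}, and several invariants have been constructed to this end.

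For biquaternion algebras in characteristic different from 2, Rost found an injective invariant $\rR$ \cite[Thm. 4]{merkrost}. Suslin's invariant $\rS$ is defined whenever the index is invertible in $k$, and it recovers that of Rost \cite{suslin06}. In characteristic 2 there are two constructions. Knus-Merkurjev-Rost-Tignol attach a quadratic form to each element of reduced norm 1, which yields an invariant $\rBI$ \cite[\S 17]{kmrt}. Wouters obtains an invariant $\rSg$ from Suslin's by lifting the algebra to characteristic 0 \cite{wou1}. The main theorem of \cite{wou2} (Theorem 3.8 there) identifies them:
\[ \rBI=\psi\circ r_A\circ\rSg , \]
where $r_A$ reduces the coefficients from $\mathbb{Z}/4$ to $\mathbb{Z}/2$ and $\psi$ is Kato's isomorphism. This theorem is our subject. We do not discuss the results of \cite{wou2} on Kahn's invariant.

The proof in \cite{wou2}, which is the only one we know of, transports both sides to characteristic 0. It lifts a symplectic involution together with the algebra, and follows the construction of $\rBI$ through this lift. It then matches Kato's isomorphism with the isomorphisms of the two Milnor conjectures by computing with cocycles. Finally it appeals to the equality of $\rBI$ and $\rR$ in characteristic 0.

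None of these steps occurs below, because we only ask where the two sides vanish. If $\rBI(a)$ is the class of a Pfister form, then $a$ becomes trivial over every field that splits this form. So does the value on $a$ of any other invariant, and this leaves only two candidates for that value, $0$ and $\rBI(a)$. An injective invariant must therefore equal $\rBI$ (Proposition \ref{prop:unique}). In exchange for the omitted steps, we use the injectivity theorems that come with $\rR$ and $\rBI$, and a theorem of Aravire-Baeza on function fields of Pfister forms \cite{ab}. These are recalled in Section \ref{sec:recall}, and the whole proof is in Section \ref{sec:biquat}. No result of \cite{wou2} is used.

The ideas have precedents. Recognising a Pfister form from its splitting fields is a classical device, see \cite[\S 23]{ekm}, and it is familiar in the study of invariants of torsors, see e.g. \cite{garibaldi}. In characteristic different from 2, Merkurjev proved a uniqueness statement for Rost's invariant by computing the group of all invariants of degree 4 \cite[Prop. 4.9 \& Thm. 5.4]{merkinv}. That injectivity descends along the lift is noted by Wouters after his proof \cite[\S 3.4]{wou2}. Our contribution is to obtain the comparison itself from injectivity.

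\subsubsection*{Notations}
The following conventions are in force.
\begin{itemize}
\item A \textit{biquaternion algebra} is a tensor product of two quaternion algebras. By Albert's theorem, this is the same as a central simple algebra of degree 4 and period at most 2.
\item $\SKb_1(A)$ is the functor $F\mapsto \SK_1(A_F)$ on field extensions of $k$. An \textit{invariant} is a natural transformation between group functors on these extensions. It is \textit{injective} if it is so over every $F$. We often omit the algebra and the field from the name of an invariant. A subscript $E$ on an element denotes its image over an extension $E$.
\item Let $F$ have characteristic 2. We write $W_q(F)$ for the Witt group of non-singular quadratic forms (these are even-dimensional), $I(F)$ for the fundamental ideal of the bilinear Witt ring, and $I^nW_q(F)$ for $I(F)^n\cdot W_q(F)$. The class of a form $\varphi$ in $\gr{F}=I^3W_q(F)/I^4W_q(F)$ is $[\varphi]$. Similar forms have the same class.
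\item A \textit{4-fold Pfister form} over such a field is a quadratic form $\bil\otimes[1,c]$. Here $\bil=\pform{b_1,b_2,b_3}$ is the bilinear form $\langle 1,b_1\rangle\otimes\langle 1,b_2\rangle\otimes\langle 1,b_3\rangle$ with $b_i\in F^\times$, and $[1,c]$ is $x^2+xy+cy^2$ with $c\in F$.
\item For anisotropic $\varphi$ and $\bil$, we denote by $F(\varphi)$ and $F(\bil)$ the function fields of the quadrics $\varphi(x)=0$ and $\bil(x,x)=0$.
\end{itemize}

\section{Known invariants and results} \label{sec:recall}

This section contains the definitions needed to state the theorem, and the results we quote. Nothing in it is new.

\subsection{The invariants of Rost and Suslin}

Let $D$ be a biquaternion algebra over a field $K$ of characteristic 0. Put
\[ H^4_2(K)=H^4(K,\mu_2), \qquad H^4_{4,D}(K)=H^4(K,\mu_4^{\otimes 3})\big/\bigl(H^2(K,\mu_4^{\otimes 2})\cup[D]\bigr). \]
The surjection $\mu_4^{\otimes 3}\to\mu_2$ induces a homomorphism $r_D:H^4_{4,D}(K)\to H^4_2(K)$.

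\begin{thm}[Rost {\cite[Thm. 4]{merkrost}}, Suslin {\cite[Thm. 4]{suslin06}}] \label{thm:rost}
Rost's homomorphism $\rR:\SK_1(D)\to H^4_2(K)$ is injective. Suslin's homomorphism $\rS:\SK_1(D)\to H^4_{4,D}(K)$ satisfies $r_D\circ\rS=\rR$.
\end{thm}

\subsection{The generalised invariant}

From now on, $k$ is a field of characteristic 2, $A$ is a biquaternion $k$-algebra, and $F$ is a field extension of $k$. If $A$ is not a division algebra, then $\SKb_1(A)$ is trivial by Wang's theorem, and so are all its invariants. For the definitions we may thus assume that $A$ has index 4.

\subsubsection{Kato's groups}
Let $W_l(F)$ be the group of Witt vectors of length $l\in\{1,2\}$. Following \cite{katocoh}, $H^{q+1}_{2^l}(F)$ is the quotient of $W_l(F)\otimes(F^\times)^{\otimes q}$ by the subgroup generated by the relators
\begin{enumerate}[(i)]
\item $w\otimes b_1\otimes\cdots\otimes b_q$, where two of the $b_i$ coincide;
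\item $w\otimes b_1\otimes\cdots\otimes b_q$, where one component of $w$ is $b_1$ and any other is $0$;
\item $(w^{(2)}-w)\otimes b_1\otimes\cdots\otimes b_q$, where $w^{(2)}$ is $w$ with its components squared.
\end{enumerate}
The group $H^2_4(F)$ is the 4-torsion of the Brauer group, and one sets
\[ H^4_{4,A}(F)=H^4_4(F)\big/\bigl(K_2^M(F)\cdot[A_F]\bigr). \]
Truncation $(c_0,c_1)\mapsto c_0$ induces $r:H^4_4(F)\to H^4_2(F)$. The class of a quaternion algebra in $H^2_4(F)$ has the form $(0,c)\otimes b$. Hence $r$ kills $K_2^M(F)\cdot[A_F]$ and induces
\[ r_A:H^4_{4,A}(F)\to H^4_2(F). \]
We also need Kato's isomorphism \cite{katoquad}
\[ \psi_F:H^4_2(F)\overset{\sim}{\to}\gr{F}:\quad c\otimes b_1\otimes b_2\otimes b_3\mapsto\bigl[\pform{b_1,b_2,b_3}\otimes[1,c]\bigr]. \]
The formulas show that $r_A$ and $\psi_F$ are natural in $F$.

\subsubsection{Lifts}
A \textit{$2$-ring} is a complete discrete valuation ring of characteristic 0 in which $2$ is a uniformiser. Fix a $2$-ring $R$ with residue field $k$, and an Azumaya $R$-algebra $B$ lifting $A$. Given $F$, there is a $2$-ring $R'\supset R$ with residue field $F$. Let $K'$ be its fraction field and put $D=B\otimes_RK'$. Since $\mathrm{Br}(R)\cong\mathrm{Br}(k)$, the algebra $D$ has degree 4 and period at most 2, so it is a biquaternion algebra. Platonov's reduction isomorphism \cite[Cor. 3.13]{platonov} and Kato's lifting of cohomology classes \cite[Prop. 4.10]{wou1} provide homomorphisms
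\[ s:\SK_1(D)\overset{\sim}{\to}\SK_1(A_F), \qquad i:H^4_{4,A}(F)\to H^4_{4,D}(K'). \]
By definition \cite[Thm. 4.20]{wou1}, \textit{Suslin's generalised invariant} $\rSg$ is the unique invariant of $\SKb_1(A)$ in $H^4_{4,A}$ such that
\begin{equation} \label{eq:lift}
i\circ\rSg\circ s=\rS
\end{equation}
for all $F$ and $R'$. All we need to know about $i$ is that it is additive.

\subsection{The invariant of Knus-Merkurjev-Rost-Tignol}

Choose a symplectic involution $\sigma$ on $A_F$, and let $\Trp$ be the Pfaffian trace on $\{x+\sigma(x)\mid x\in A_F\}$. For each $a\in A_F$ of reduced norm 1, this space contains an invertible $v$ with $v(\Trp(v)-v)^{-1}=-\sigma(a)a$. Define $\Phi_v:A_F\to F$ by $\Phi_v(x)=\Trp(\sigma(x)vx)$.

\begin{thm}[{\cite[\S 17]{kmrt}}] \label{thm:kmrt}
The $16$-dimensional quadratic form $\Phi_v$ is non-singular and lies in $I^3W_q(F)$. Sending $a$ to $[\Phi_v]$, or to $0$ when $\sigma$ is hyperbolic, defines an injective invariant $\rBI:\SK_1(A_F)\to\gr{F}$. It does not depend on $\sigma$ or $v$.
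\end{thm}

\subsection{Pfister forms}

We use the following standard facts \cite[\S\S 9 \& 23]{ekm}. The second is the Arason-Pfister Hauptsatz with its equality case, and the third comes from the subform theorem.
\begin{enumerate}[(P1)]
\item An isotropic 4-fold Pfister form is hyperbolic.
\item A non-singular form of dimension 16 is hyperbolic if it lies in $I^4W_q(F)$. It is similar to a 4-fold Pfister form if it lies in $I^3W_q(F)$.
\item If $\pi$ and $\pi'$ are anisotropic 4-fold Pfister forms and $\pi'$ is hyperbolic over $F(\pi)$, then $\pi'$ is similar to $\pi$.
\end{enumerate}
The last result is the main theorem of \cite{ab} for 3-fold forms. We have transferred it from $H^4_2$ by means of $\psi$.

\begin{thm}[Aravire-Baeza] \label{thm:ab}
If $\bil=\pform{b_1,b_2,b_3}$ is anisotropic over $F$, then the kernel of $\gr{F}\to\gr{F(\bil)}$ consists of the classes $[\bil\otimes[1,c]]$ with $c\in F$.
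\end{thm}

\section{Comparison for biquaternion algebras} \label{sec:biquat}

\subsection{Two ingredients}

\subsubsection{Uniqueness}
We first show that injectivity characterises $\rBI$.

\begin{prop} \label{prop:unique}
Every injective invariant $\rho$ of $\SKb_1(A)$ with values in $\overline{I^3W_q}$ equals $\rBI$.
\end{prop}

\begin{proof}
Let $a\in\SK_1(A_F)$ with $a\neq1$. By Theorem \ref{thm:kmrt} and (P2), we have $\rBI(a)=[\pi]\neq0$ for a 4-fold Pfister form $\pi=\bil\otimes[1,c]$. By (P1), $\pi$ is anisotropic. So is $\bil$, because $\bil(x,x)=\pi(x\otimes(1,0))$.

Let $E$ be an extension of $F$ over which $\pi$ is isotropic. Then $\rBI(a_E)=0$ by (P1). As $\rBI$ is injective, $a_E=1$, and therefore
\begin{equation} \label{eq:dies}
\rho(a)_E=0.
\end{equation}
We apply this twice. For $E=F(\bil)$, Theorem \ref{thm:ab} shows that $\rho(a)=[\pi']$ for a 4-fold Pfister form $\pi'$. This form is anisotropic, since $\rho(a)\neq0$. For $E=F(\pi)$, equation \eqref{eq:dies} and (P2) show that $\pi'$ is hyperbolic over $F(\pi)$. By (P3), $\pi'$ is similar to $\pi$. Hence $\rho(a)=[\pi']=[\pi]=\rBI(a)$.
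\end{proof}

\subsubsection{Reduction of coefficients}
The second ingredient is read off from the presentation of Kato's groups.

\begin{lemma} \label{lem:double}
The kernel of $r_A$ is contained in $2H^4_{4,A}(F)$.
\end{lemma}

\begin{proof}
It is enough to show that $\ker r\subset 2H^4_4(F)$. The truncation
\[ W_2(F)\otimes(F^\times)^{\otimes3}\to W_1(F)\otimes(F^\times)^{\otimes3} \]
has kernel generated by the tensors $(0,c)\otimes\beta$, with $c\in F$ and $\beta=b_1\otimes b_2\otimes b_3$. Each relator (i)--(iii) of length 1 is the truncation of a relator of length 2. So $\ker r$ is generated by the classes of the same tensors. Relation (iii) and the identity $2(c,0)=(0,c^2)$ in $W_2(F)$ give
\[ (0,c)\otimes\beta=(0,c^2)\otimes\beta=2\bigl((c,0)\otimes\beta\bigr) \quad\text{in } H^4_4(F). \qedhere \]
\end{proof}

\subsection{The main theorem}

\begin{thm}[Wouters] \label{thm:main}
Let $A$ be a biquaternion algebra over a field $k$ of characteristic 2. Over every field extension $F$ of $k$, we have
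\[ \rBI=\psi_F\circ r_A\circ\rSg:\ \SK_1(A_F)\to\gr{F}. \]
\end{thm}

\begin{proof}
We may assume that $A$ has index 4, as otherwise $\SKb_1(A)$ is trivial. The right-hand side is an invariant, being a composite of natural homomorphisms. By Proposition \ref{prop:unique}, it suffices to prove that it is injective.

Suppose it vanishes on $a\in\SK_1(A_F)$. Since $\psi_F$ is an isomorphism, Lemma \ref{lem:double} gives $\rSg(a)=2x$ for some $x\in H^4_{4,A}(F)$. Write $a=s(b)$ with $b\in\SK_1(D)$. By Theorem \ref{thm:rost} and \eqref{eq:lift},
\[ \rR(b)=r_D\bigl(\rS(b)\bigr)=r_D\bigl(i(2x)\bigr)=2\,r_D\bigl(i(x)\bigr)=0, \]
because $H^4_2(K')$ is killed by 2. Rost's invariant is injective, so $b=1$ and $a=1$.
\end{proof}

\begin{rem}
The proof does not depend on how the lift is constructed. It applies to any invariant in $H^4_{4,A}$ that satisfies \eqref{eq:lift}, for each $F$, with some additive map $i$.
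\end{rem}

\end{document}
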